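\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{mathtools}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\mc}{\omega}
\newcommand{\gr}[1]{\mathrm{#1}}
\newcommand{\NLSMg}{NLSM\textsubscript{g}}
\DeclareMathOperator{\tr}{tr}

\title{Geometric duality beyond static solutions: expanding universes and an equivalence of solution spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Geometric duality turns solutions of the special Galileon and Dirac-Born-Infeld theories into solutions of a nonlinear sigma model coupled to gravity. If the target theory is to have positive energy, the known map is limited to static solutions, its images are either trivial or spatially incomplete, and they are only known to form a subset of the target solution space. We construct a second branch of the duality that improves on all three points.

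Self-similar, time-dependent solutions of both source theories map to expanding universes with positive energy. There are such universes, smooth and complete to the future, for arbitrary boundary data in a large class. Those that descend from the special Galileon uplift to Lorentzian solutions of pure gravity.

For closed spatial slices of any dimension, we prove that the new map is an equivalence onto whole connected components: every self-similar solution of the target theory that can be deformed into an image of the duality is itself an image. The proof rests on an identity that expresses the fluctuation operator of the target theory as a twisted Hodge Laplacian plus a positive constant. The identity also shows that all these closed universes are linearly stable.}

\keywords{Effective Field Theories, Classical Solutions, Sigma Models}

\begin{document}
\maketitle

\section{Introduction}
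\label{sec:intro}

Field theories with very different Lagrangians can share much of their dynamics. The double copy shows this for scattering amplitudes~\cite{BCJ} and for special families of classical solutions~\cite{MOW}. Geometric duality~\cite{PartI} is a relation of a different kind, in which the composite fields of one theory obey the equations of motion (EoMs) of another.

Brauner, Roest, Wang and Zhang~\cite{PartII} recently applied it to exact solutions. One of their two sequences leads from the special Galileon (sGal) theory through the Dirac-Born-Infeld (DBI) theory to a nonlinear sigma model coupled to gravity (\NLSMg), and on to pure gravity in higher dimensions. This construction has three limitations. First, frame indices of the source become flavour indices of the target, so that positivity of energy restricts the map to static solutions. Second, a complete spacelike maximal submanifold of flat space is a plane~\cite{ChengYau76,Ishihara}, so that every nontrivial positive-energy image is spatially incomplete. Third, the relation between the solution spaces is only an inclusion.

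In this paper, we give a branch of the duality for which the source is invariant under dilatations instead of time translations. Our results hold in any number $d\geq2$ of spatial dimensions.
\begin{enumerate}
\item Self-similar solutions of the DBI and sGal theories map to expanding solutions of the positive-energy \NLSMg. The coupling to gravity is the same as in ref.~\cite{PartII}. The images have no timelike Killing vector.
\item The images include smooth, future-complete universes with prescribed data at spatial infinity, as well as spatially closed ones. The sGal images uplift to Lorentzian vacuum spacetimes.
\item On closed spatial slices, the images fill entire connected components of the space of self-similar solutions of the target theory.
\item All spatially closed images are linearly stable towards the future.
\end{enumerate}

Several ingredients are known in Riemannian geometry. The spatial equations that we meet are the harmonic-Einstein equations of Lott~\cite{Lott}, which Lafuente and Thompson~\cite{LT} solved over closed surfaces using Higgs bundles. Harmonicity of Gauss maps goes back to Ruh and Vilms~\cite{RV}. Fox~\cite{Fox} read the Gauss equations of minimal submanifolds and affine spheres as Einstein-like equations. Rungi~\cite{Rungi} studied the lift of affine spheres to pseudo-hyperbolic space and the associated harmonic maps. The existence statements in item~2 are applications of theorems of Seppi, Smith and Toulisse~\cite{SST}, Beyrer and Kassel~\cite{BK}, and Cheng and Yau~\cite{ChengYauAffine}. For $d=2$, the uniqueness theorem of Collier, Tholozan and Toulisse~\cite{CTT} already gives item~3 in essence for maximal holonomy. What we add is the time-dependent duality itself and the identity~\eqref{hodge}, from which items~3 and~4 follow in all dimensions, including $d=3$.

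Section~\ref{sec:EoM} sets up the three theories and derives the duality maps. Section~\ref{sec:sol} presents solutions, and section~\ref{sec:uplift} their uplift. Items~3 and~4 are proved in section~\ref{sec:equiv}, with two technical steps placed in appendices~\ref{app:hodge} and~\ref{app:open}.

\paragraph{Note} We use the mostly-plus signature. The Ricci tensor does not depend on this choice, so our Einstein equation can be compared directly with that of ref.~\cite{PartII}. Repeated spatial and flavour indices are summed in orthonormal frames. Closed manifolds are compact, connected and without boundary.


\section{Equations of motion for the self-similar duality sequence}
\label{sec:EoM}

We begin with the target theory, since its geometric data supply a common language for the whole sequence.

\subsection{Nonlinear sigma model coupled to gravity}
\label{sec:NLSMg}

Let $\R^{p,m}$ carry a bilinear form $\langle\,,\rangle$ with $p$ positive and $m$ negative directions. A point of the noncompact Grassmannian $\gr{O}(p,m)/[\gr{O}(p)\times\gr{O}(m)]$ is an orthogonal splitting of $\R^{p,m}$ into a positive and a negative subspace. We allow the scalar fields to be single-valued only up to a global symmetry, called the holonomy. A scalar configuration is then a vector bundle $V=V_+\oplus V_-$ with a flat connection $\D$ that preserves $\langle\,,\rangle$. On a simply connected region, $\D$ is the ordinary derivative of $\R^{p,m}$-valued functions.

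Reversing the sign of $\langle\,,\rangle$ on $V_-$ gives a positive product, which we denote by a dot. We write $\D=\nabla+\mc$, where $\nabla$ preserves $V_\pm$ and $\mc$ exchanges them. On spacetime indices, $\nabla$ is the Levi-Civita connection. In orthonormal frames $e_a$ of $V_+$ and $\nu_A$ of $V_-$,
\begin{equation}
\mc_\mu e_a=\mc_\mu^{Aa}\nu_A,\qquad \mc_\mu\nu_A=\mc_\mu^{Aa}e_a .
\end{equation}
Thus $\mc_\mu$ is the broken part of the Maurer-Cartan form, and it is symmetric for the dot product. For two such off-diagonal symmetric maps we put $\xi\cdot\chi\equiv\xi^{Aa}\chi^{Aa}=\frac12\tr(\xi\chi)$. Flatness of $\D$ amounts to
\begin{equation}
\nabla_\mu\mc_\nu=\nabla_\nu\mc_\mu,\qquad F_{\mu\nu}=-[\mc_\mu,\mc_\nu],
\label{MC}
\end{equation}
where $F$ is the curvature of $\nabla$ on $V$. The EoMs of the positive-energy \NLSMg, with the coupling fixed in ref.~\cite{PartII}, are
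\begin{equation}
R_{\mu\nu}=\mc_\mu\cdot\mc_\nu,\qquad \nabla^\mu\mc_\mu=0.
\label{target}
\end{equation}

We call a solution \emph{expanding} if its scalars are independent of a time $\tau>0$ and its metric is self-similar,
\begin{equation}
\dd s^2=-\dd\tau^2+\frac{\lambda}{d-1}\,\tau^2g_{ij}\dd x^i\dd x^j .
\label{cosmo}
\end{equation}
Here $g$ is a Riemannian metric on a $d$-dimensional manifold $\Sigma$, and the constant $\lambda>0$ only sets its normalisation. The Ricci tensor of eq.~\eqref{cosmo} has vanishing $\tau\tau$ and $\tau i$ components. Its spatial components are $R_{ij}+\lambda g_{ij}$, where from now on $R_{ij}$ refers to $g$. Hence eq.~\eqref{target} reduces to
\begin{equation}
\mathcal E_{ij}\equiv R_{ij}-\mc_i\cdot\mc_j+\lambda g_{ij}=0,\qquad \nabla_i\mc_i=0.
\label{HE}
\end{equation}

We will also need the submodel on $\gr{SL}(d+1,\R)/\gr{SO}(d+1)$, whose field is a positive matrix $M$ with $\det M=1$. For an $M$-orthonormal basis $E_0,\dotsc,E_d$ of $\R^{d+1}$, write
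\begin{equation}
\de_\mu E_a=(A_\mu+S_\mu)^{ba}E_b,
\label{SLdata}
\end{equation}
with $A_\mu$ antisymmetric and $S_\mu$ symmetric and traceless. This submodel is the Grassmannian model with $p=m=d+1$, connection $A_\mu$ on both $V_\pm$, and $\mc_\mu^{ab}=S_\mu^{ab}$.

\subsection{Dirac-Born-Infeld theory}
\label{sec:DBI}

The source is the DBI theory with $n$ extra timelike dimensions, the version that has a positive-energy static image. Its solutions are Lorentzian branes $X=(x^i,t,\phi^I)$ immersed in $\R^{d,n+1}$ and obeying $\Box_GX=0$, where $G$ is the induced metric. A solution is \emph{self-similar} if the brane is invariant under dilatations, so that locally $\phi^I(kx)=k\phi^I(x)$. We work in the region $\langle X,X\rangle<0$, where
\begin{equation}
X=\tau s,\qquad\langle s,s\rangle=-1,\qquad G=-\dd\tau^2+\tau^2g,\qquad g_{ij}=\langle\de_is,\de_js\rangle .
\end{equation}
The metric $g$ is Riemannian because $G$ is Lorentzian. Since $\Box_GX=\tau^{-1}(\nabla^2s-d\,s)$, the EoM becomes
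\begin{equation}
\nabla^2s=d\,s.
\label{DBIeom}
\end{equation}
It says that $s$ is a spacelike maximal submanifold of the pseudo-hyperbolic space $H^{d,n}=\{\langle s,s\rangle=-1\}$.

We will now show that every such solution gives an expanding solution of the \NLSMg\ with $(p,m)=(d,n+1)$, through the map
\begin{equation}
V_+=\operatorname{span}\{\de_is\},\qquad \dd s^2=-\dd\tau^2+\frac{d}{d-1}\,\tau^2g .
\label{map}
\end{equation}
We will also identify the image. Call a configuration $(g,\D)$ \emph{locked} if $V_-$ has a unit section $s$ such that $\D s$ is an isometry of $T\Sigma$ onto $V_+$. The claim is that the images of eq.~\eqref{map} are exactly the locked solutions of eq.~\eqref{HE} with $\lambda=d$. If there is holonomy, the brane is understood to live on the universal cover of $\Sigma$.

The configuration~\eqref{map} is locked by construction. Consider therefore any locked configuration, and choose frames with $\nu_0=s$ and $e_i=\D_is$. Then $\nabla s=0$ and $\mc_is=e_i$. The $V_+$ part of $\D_{[i}\D_{j]}s=0$ says that the metric connection $\nabla$ on $V_+\simeq T\Sigma$ has no torsion, so it is the Levi-Civita connection. The $V_-$ part says that $\mc^A_{ij}\equiv\mc_i^{Aj}$ is symmetric in $i,j$. Its components are
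\begin{equation}
\mc^0_{ij}=g_{ij},\qquad \mc^I_{ij}\equiv K^I_{ij},
\end{equation}
and $\D_i\D_js=g_{ij}s+K^I_{ij}\nu_I$. Thus eq.~\eqref{DBIeom} is the condition $K^I\equiv K^I_{ii}=0$.

By the first identity in eq.~\eqref{MC}, $\nabla_i\mc^A_{jk}$ is totally symmetric. The second one gives the Riemann tensor,
\begin{equation}
R_{ijkl}=-\mc^A_{ik}\mc^A_{jl}+\mc^A_{jk}\mc^A_{il},\qquad R_{jl}=R_{ijil}.
\label{gauss}
\end{equation}
Taking traces, and using $\nabla s=0$, we get for $\lambda=d$
\begin{equation}
\mathcal E_{ij}=-K^IK^I_{ij},\qquad (\nabla_i\mc_i)e_j=\nabla_j(K^I\nu_I).
\label{offshell}
\end{equation}
If the DBI equation holds, both right-hand sides vanish. Conversely, $\mathcal E_{ii}=-K^IK^I$, so a locked solution of the target theory satisfies the DBI equation. This proves the claim.

The map differs from the static one in two ways. The time direction of the brane frame, which would have been a flavour of the wrong sign, has joined the normal directions as the extra flavour $A=0$. This flavour adds $g_{ij}$ to the right-hand side of the Einstein equation, and the factor $d/(d-1)$ in the metric compensates for it.

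\subsection{Special Galileon theory}
\label{sec:sGal}

We take the version of the sGal theory with $\gr{SL}(d+1,\R)$ symmetry ($\sigma=+1$ in ref.~\cite{PartII}). Its EoM is $\det(1+\de\de\phi)=\det(1-\de\de\phi)$, with one index raised by $\eta$. A solution can be viewed as a brane~\cite{Novotny} with coordinates
\begin{equation}
u^\mu=x^\mu-\de^\mu\phi,\qquad v_\mu=x_\mu+\de_\mu\phi .
\end{equation}
The brane satisfies $\dd u^\mu\wedge\dd v_\mu=0$ and has the metric $G=\dd u^\mu\dd v_\mu$, which we take to be Lorentzian. The EoM equates the volume densities of the coordinates $u$ and $v$. Conversely, any such brane is described locally by a field $\phi$, after an $\gr{SL}(d+1,\R)$ transformation if necessary.

Self-similarity now means $\phi(kx)=k^2\phi(x)$. In the region $u^\mu v_\mu=-\tau^2<0$ we write $(u,v)=\tau(f,f^*)$. Then $f^\mu f^*_\mu=-1$, and $\dd u^\mu\wedge\dd v_\mu=0$ is equivalent to
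\begin{equation}
f^*_\mu\de_if^\mu=f^\mu\de_if^*_\mu=0.
\label{legendre}
\end{equation}
It follows that $G=-\dd\tau^2+\tau^2g$ with $g_{ij}=\de_if^\mu\de_jf^*_\mu$. For an orthonormal frame of $g$, the bases $(E_0,E_i)=(f,\de_if)$ and $(E^0,E^i)=(-f^*,\de_if^*)$ are dual to each other. We let $M$ be the positive matrix that makes the first one orthonormal,
\begin{equation}
M=f^*\otimes f^*+\de_if^*\otimes\de_if^* .
\label{Mdef}
\end{equation}
The determinants of the two bases are mutually inverse, and the EoM makes their moduli equal. The sGal equation is therefore $\det M=1$. Geometrically, $f$ is a hyperbolic affine sphere and $g$ is its Blaschke metric.

We claim that $(g,M)$ solves eq.~\eqref{HE} with $\lambda=d+1$. To show this, we pass through the DBI theory in one more dimension.

\paragraph{Adding a dimension} Start from any pair $(g,M)$ with $\det M=1$, an $M$-orthonormal basis $E_a$ and its dual $E^a$. Give $\Sigma\times\R$ the metric $g+\dd z^2$. Give $\R^{d+1}\oplus(\R^{d+1})^*$ the quadratic form $w^\mu w^*_\mu$, and split it using the frames
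\begin{equation}
e_a=(e^zE_a,e^{-z}E^a),\qquad\nu_a=(e^zE_a,-e^{-z}E^a).
\label{frames}
\end{equation}
From eq.~\eqref{SLdata}, $\nabla$ has the connection $A_i$ and no $z$ component, while
\begin{equation}
\mc_i^{ab}=S_i^{ab},\qquad\mc_z^{ab}=\delta^{ab}.
\label{suspension}
\end{equation}
We have $\mc_z\cdot\mc_z=d+1$, $\mc_z\cdot\mc_i=\tr S_i=0$ and $\nabla\mc_z=0$. Hence $(g,M)$ solves eq.~\eqref{HE} on $\Sigma$ with $\lambda=d+1$ if and only if the extended configuration solves it on $\Sigma\times\R$ with the same $\lambda$.

\paragraph{From the sGal theory to the DBI theory} If $(g,M)$ comes from a sGal solution, put
\begin{equation}
s=(e^zf,e^{-z}f^*)=\nu_0 .
\label{lift}
\end{equation}
Then $\de_zs=e_0$ and $\de_is=e_i$, so the extended configuration is locked, with $z$ corresponding to the frame index $0$. Locking and eq.~\eqref{suspension} together make $\mc$ symmetric in all three indices. The trace of $\mc^A$ over its two lower indices is therefore the matrix trace of $\mc_z$ for $A=0$ and of $S_i$ for $A=i$. These traces are $d+1$ and $0$. So $s$ solves eq.~\eqref{DBIeom} in $d+1$ spatial dimensions, and section~\ref{sec:DBI} proves the claim.

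\paragraph{The converse} Suppose that the extended configuration of some $(g,M)$ is locked by a section $s$. Then $\de_zs=\mc_zs$, and $\mc_z$ acts as $(w,w^*)\mapsto(w,-w^*)$. So $s=(e^zf,e^{-z}f^*)$ for some $z$-independent $f$ and $f^*$. The conditions $\langle s,\de_is\rangle=\langle\de_zs,\de_is\rangle=0$ give eq.~\eqref{legendre}, and $g$ is the induced metric. The conditions $s\in V_-$ and $\de_is\in V_+$ give $Mf=-f^*$ and $M\de_if=\de_if^*$, which is eq.~\eqref{Mdef}. Finally, $\det M=1$ is the sGal equation. We conclude that $(g,M)$ is a sGal image exactly when its extension is locked.

\subsection{Direct identification of Nambu-Goldstone fields}

In the coset parametrisation of ref.~\cite{PartII}, $V_+$ is the graph of the matrix of Nambu-Goldstone fields $\pi^{Ai}$. With $\phi^0\equiv t$, the two maps above read
\begin{equation}
\pi^{Ai}=\frac{\de\phi^A}{\de x^i}\bigg|_{\tau}\quad\text{(DBI)},\qquad
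M_{\mu\nu}=\frac{\de v_\mu}{\de u^\nu}+\frac{2v_\mu v_\nu}{\tau^2}\quad\text{(sGal)}.
\end{equation}
The first formula restates eq.~\eqref{map}. The second follows from eq.~\eqref{Mdef}, because $\de v/\de u$ sends $E_0$ to $-E^0$ and $E_i$ to $E^i$. The direct and geometric forms of these maps thus agree identically.


\section{Classical solutions under self-similar duality}
\label{sec:sol}

All images share two properties. First, they are not stationary. Indeed, $\mc_i\cdot\mc_j\geq g_{ij}$, so the kernel of the spacetime Ricci tensor is spanned by $\de_\tau$. A Killing vector must preserve this unit vector and its expansion $d/\tau$, and is therefore tangent to the slices.

Second, they are causally geodesically complete to the future whenever $g$ is complete. The spatial metric never shrinks, so $\ddot\tau\leq0$ along a future-directed causal geodesic. This bounds $\dot\tau$ and the spatial speed, and keeps the geodesic in a compact set over any finite affine interval. In the past there is a big bang, since the scalar curvature is a positive multiple of $\tau^{-2}$ along each comoving worldline.

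\subsection{Solutions with prescribed boundary data}

\paragraph{DBI theory} Theorem~A of ref.~\cite{SST} states that every non-negative $(d-1)$-sphere in the boundary of $H^{d,n}$ bounds a unique complete maximal submanifold. An example of such a sphere is the set of null lines through $(\theta,b(\theta))$, where $b:S^{d-1}\to S^n$ is any strictly distance-decreasing map. (Two distinct such vectors have negative inner product, so any three span a space of signature $(2,1)$.) By section~\ref{sec:DBI}, every such $b$ gives a smooth, spatially complete and future-complete solution of the \NLSMg. There is no further smallness or symmetry assumption.

\paragraph{Special Galileon theory} Every open convex cone in $\R^{d+1}$ that contains no line is the asymptotic cone of a unique hyperbolic affine sphere with our normalisation, and its Blaschke metric is complete~\cite{ChengYauAffine}. By section~\ref{sec:sGal}, each bounded convex domain in $\R^d$, taken as the base of the cone, thus gives a solution with the same properties.

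\subsection{Spatially closed solutions}
\label{sec:closed}

Let $\Gamma$ be the fundamental group of a closed hyperbolic $d$-manifold, and let $n\geq1$. Every representation $\Gamma\to\gr{PO}(d,n+1)$ in the connected component of the standard one is $H^{d,n}$-convex cocompact~\cite{BK}. It therefore acts properly discontinuously and cocompactly on a complete maximal submanifold~\cite{SST}. The map~\eqref{map} is equivariant, so each such representation is the holonomy of a spatially closed universe. Likewise, a closed convex projective manifold gives a closed sGal image, because its affine sphere is unique and hence invariant. In both cases, bending along a totally geodesic hypersurface~\cite{JM} supplies nontrivial families for every $d\geq2$.

\subsection{Explicit solutions}

\paragraph{Example: symmetric solution} The flat brane $\phi^I=0$ has $K^I_{ij}=0$ and $g$ equal to the hyperbolic metric. Its image has $\pi^{0i}=x^i/t$, so the scalars map space identically onto a copy of $H^d$ in the coset space. This is an expanding counterpart of the solutions of Gell-Mann and Zwiebach~\cite{GZ}.

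\paragraph{Example: interface} For one flavour, take
\begin{equation}
g=\dd y^2+r(y)^2\dd s^2_{H^{d-1}},\qquad K_{ij}=\frac{c}{r^d}\operatorname{diag}(1-d,1,\dotsc,1),\qquad r'^2=r^2-1+c^2r^{2-2d}.
\end{equation}
With $k\equiv cr^{-d}$, the Codazzi equation is $k'+d\,kr'/r=0$, which holds. The Gauss equations~\eqref{gauss} are $(1+r'^2)/r^2=1+k^2$ and $r''/r=1-(d-1)k^2$, which follow from the equation for $r$ and its derivative. Hence $\D$ is flat, and $s=\nu_0$ solves the DBI equation.

For $0<c^2<(d-1)^{d-1}/d^d$, the function $r$ bounces at the largest zero of $r'^2$ and exists for all $y$. For $d=2$, it is $2r^2=1+\sqrt{1-4c^2}\cosh2y$. The slices are complete and resemble Janus geometries~\cite{Janus}. They are inhomogeneous, since the scalar curvature of $g$ is $-d(d-1)(1-k^2)$.


\section{Higher-dimensional uplift}
\label{sec:uplift}

Add to any spacetime a fibre with metric $M_{\mathcal{IJ}}\dd y^{\mathcal I}\dd y^{\mathcal J}$, where $M$ is independent of $y$ and $\det M=1$. The standard reduction formulas~\cite{PartII,Lott} give
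\begin{equation}
\widehat R_{\mu\nu}=R_{\mu\nu}-\tr(S_\mu S_\nu),\qquad\widehat R_{\mu\mathcal I}=0,\qquad
\widehat R_{\mathcal{IJ}}=-\tfrac12\bigl[M\nabla^\mu(M^{-1}\de_\mu M)\bigr]_{\mathcal{IJ}}.
\end{equation}
These vanish exactly when eq.~\eqref{target} holds for the $\gr{SL}(d+1,\R)$ submodel. Every self-similar sGal solution therefore yields a Ricci-flat Lorentzian metric in $2d+2$ dimensions,
\begin{equation}
\dd\widehat s^2=-\dd\tau^2+\frac{d+1}{d-1}\,\tau^2g_{ij}\dd x^i\dd x^j+M_{\mathcal{IJ}}\dd y^{\mathcal I}\dd y^{\mathcal J}.
\end{equation}
If $g$ is complete, so are the spatial slices, and the argument of section~\ref{sec:sol} shows future completeness. We thus get a future-complete vacuum spacetime from every bounded convex domain. By contrast, the static uplift is a Riemannian metric times a trivial time direction.

\paragraph{Example: simplex} Take $f^a=e^{\theta_a}/\sqrt{d+1}$ and $f^*_a=-e^{-\theta_a}/\sqrt{d+1}$, with $\sum_a\theta_a=0$. Then $g=\sum_a\dd\theta_a^2/(d+1)$ and $M=\operatorname{diag}(e^{-2\theta_a})$, so that
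\begin{equation}
\dd\widehat s^2=-\dd\tau^2+\frac{\tau^2}{d-1}\sum_a\dd\theta_a^2+\sum_ae^{-2\theta_a}\dd y_a^2 .
\end{equation}
Here $R_{ij}=0$ and $\tr(S_iS_j)=(d+1)g_{ij}$, in agreement with eq.~\eqref{HE}.


\section{From inclusion to equivalence}
\label{sec:equiv}

From now on, $\Sigma$ is closed. Locking is an overdetermined condition, and one might expect that a small deformation within the target theory destroys it. We will show that this never happens.

\subsection{Fluctuation operator}

We perturb a solution of eq.~\eqref{HE} at fixed $\D$, setting $\delta g_{ij}=2h_{ij}$ and $V_\pm\to e^\xi V_\pm$ with $\xi$ off-diagonal and symmetric. Changing the splitting is equivalent to replacing $\D$ by $e^{-\xi}\D e^\xi$. Hence $\delta\mc_i=\nabla_i\xi$, and the connection $\nabla_i$ on $V$ changes by $[\mc_i,\xi]$.

Put $\beta_j\equiv2\nabla_ih_{ij}-\nabla_j\tr h$, and let
\begin{equation}
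\Delta_Lh_{ij}\equiv-\nabla^2h_{ij}-2R_{ikjl}h_{kl}+R_{ik}h_{kj}+R_{jk}h_{ki}
\end{equation}
be the Lichnerowicz Laplacian. The standard variations~\cite{Besse} are $\delta R_{ij}=\Delta_Lh_{ij}+\nabla_{(i}\beta_{j)}$ and $g^{ij}\delta\Gamma^k_{ij}=\beta^k$. With $\Psi\equiv(h,\xi)$ and $W_j\equiv\beta_j-2\xi\cdot\mc_j$, they give
\begin{equation}
\delta\mathcal E_{ij}=(L\Psi)_{ij}+\nabla_{(i}W_{j)},\qquad
\delta(\nabla_i\mc_i)=-(L\Psi)_{\rm s}-W_j\mc_j,
\label{lin}
\end{equation}
where the metric and scalar parts of the fluctuation operator are
\begin{equation}
\begin{aligned}
(L\Psi)_{ij}&=\Delta_Lh_{ij}+2\lambda h_{ij}+2\xi\cdot\nabla_i\mc_j,\\
(L\Psi)_{\rm s}&=-\nabla^2\xi+[\mc_i,[\mc_i,\xi]]+2h_{ij}\nabla_i\mc_j+2(\xi\cdot\mc_j)\mc_j .
\end{aligned}
\label{Ldef}
\end{equation}
This operator is elliptic, and self-adjoint for the norm $\|\Psi\|^2=\int(h_{ij}h_{ij}+\xi\cdot\xi)$.

A vector field $Y$ generates $h_{ij}=\nabla_{(i}Y_{j)}$ and $\xi=Y_i\mc_i$. Using eq.~\eqref{HE}, it changes $W_j$ by
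\begin{equation}
(PY)_j\equiv\nabla^2Y_j-(\mc_j\cdot\mc_k)Y_k-\lambda Y_j .
\label{Pdef}
\end{equation}
The operator $P$ is negative-definite, hence invertible. So $W=0$ is a good gauge.

\subsection{Spectral gap}
\label{sec:gap}

On a DBI image, $V_+\simeq T\Sigma$, and the two fluctuations can be combined into a single $V$-valued one-form,
\begin{equation}
\Psi_j\equiv h_{ja}e_a+\xi^{Aj}\nu_A .
\label{oneform}
\end{equation}
We claim that for every fluctuation,
\begin{equation}
\boxed{(\Psi,L\Psi)=\int_\Sigma\Bigl[\tfrac12\bigl|\D_i\Psi_j-\D_j\Psi_i\bigr|^2+\bigl|(\nabla_i-\mc_i)\Psi_i\bigr|^2+d\,|\Psi|^2\Bigr],}
\label{hodge}
\end{equation}
where all norms use the positive product. The first two terms are the quadratic form of the Hodge Laplacian of the flat bundle $V$. The proof is in appendix~\ref{app:hodge}. The calculation is modelled on that of Matsushima and Murakami~\cite{MM}, and the idea of obtaining stability by writing the fluctuation operator as a square appears for parallel spinors in ref.~\cite{DWW}. Here the background has no symmetry, and $K^I_{ij}$ need not be small.

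For a sGal image, we use the extension~\eqref{suspension}. Its data are independent of $z$ in the frames~\eqref{frames}, so they descend to the closed manifold $\Sigma\times S^1$. A fluctuation of the submodel lifts to a $z$-independent one, with no $z$ components in $h$ and with $\xi^{ab}$ symmetric and traceless. For it, $\nabla_z\xi$, $[\mc_z,\xi]$ and $\xi\cdot\mc_z$ all vanish, so the quadratic form of eq.~\eqref{Ldef} is that of the submodel. Then eq.~\eqref{hodge} applies with $d+1$ in place of $d$. For both source theories, we conclude that
\begin{equation}
L\geq\lambda .
\label{gap}
\end{equation}

\subsection{Connected components}

Fix $\Sigma$ and the bundles $V_\pm$, of ranks $d$ and $n+1$. Let $\mathcal S$ be the space of all solutions $(g,\D)$ of eq.~\eqref{HE} with $\lambda=d$, in the $C^\infty$ topology. The holonomy is free to vary. We will prove that \emph{the DBI images are open and closed in $\mathcal S$, and so form a union of connected components. The same is true of the sGal images among the expanding solutions of the $\gr{SL}(d+1,\R)$ submodel.}

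By section~\ref{sec:DBI}, the DBI images are the locked solutions. Suppose that a sequence of them converges in $\mathcal S$. The locking sections $s_k$ have unit norm and are parallel for a convergent sequence of connections, so all their derivatives are bounded. A subsequence converges, and its limit locks the limiting solution. This proves closedness.

For openness, let $(g,\D)\in\mathcal S$ be close to a locked solution. Appendix~\ref{app:open} establishes two facts. First, there is a nearby DBI solution with the same flat connection $\D$. Second, because of eq.~\eqref{gap}, two nearby target solutions with the same $\D$ differ by a diffeomorphism. So $(g,\D)$ is diffeomorphic to the image of that DBI solution, and is itself locked.

Finally, the extension~\eqref{suspension} is a continuous map from the expanding solutions of the submodel on $\Sigma$ to the space $\mathcal S$ for $\Sigma\times S^1$. By section~\ref{sec:sGal}, the sGal images are the preimage of the locked solutions. They are therefore open and closed as well, which completes the proof.

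In particular, on a closed hyperbolic manifold, \emph{every} expanding solution that can be deformed into the symmetric one comes from the source theory, however large the deformation. The restriction to components cannot be dropped. The Milne universe with constant scalars is an expanding solution, and it is not locked.

\subsection{Linear stability}

We now allow arbitrary smooth time-dependent perturbations of the metric and the scalars, at fixed holonomy. We will show that, up to gauge, every solution of the linearised EoMs~\eqref{target} around a closed image satisfies
\begin{equation}
\Psi=O(\tau^{-1/2})\quad(d=2),\qquad \Psi=O(\tau^{-1})\quad(d\geq3)
\label{decay}
\end{equation}
as $\tau\to\infty$, together with all spatial derivatives. For sGal images, this refers to perturbations within the submodel.

Rescale $g$ so that $\lambda=d-1$. The bound~\eqref{gap} is invariant under this rescaling. By integrating in $\tau$, any perturbation can be brought to the synchronous form $-\dd\tau^2+\tau^2(g+2h)$. The extrinsic curvature of the slices is then $\Theta^i{}_j=\delta^i_j/\tau+\de_\tau h^i{}_j$. The spacetime Ricci tensor has the components
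\begin{equation}
R_{\tau\tau}=-\de_\tau\tr\Theta-\tr\Theta^2,\qquad R_{\tau i}=\nabla_j\Theta^j{}_i-\de_i\tr\Theta,
\end{equation}
and its mixed spatial components exceed those of the slice by $(\de_\tau+\tr\Theta)\Theta^i{}_j$. With a prime for $\tau\de_\tau$, the linearised EoMs are
\begin{align}
(\tr h)''+(\tr h)'&=0,\label{e1}\\
(\nabla_ih_{ij}-\nabla_j\tr h-\xi\cdot\mc_j)'&=0,\label{e2}\\
h_{ij}''+(d-1)h_{ij}'+(\tr h)'g_{ij}+\delta\mathcal E_{ij}&=0,\label{e3}\\
\xi''+(d-1)\xi'-\delta(\nabla_i\mc_i)&=0.\label{e4}
\end{align}

By eq.~\eqref{e1}, $\tr h=a(x)+b(x)/\tau$. The synchronous form is preserved by the vector fields $\varepsilon\de_\tau+(Y^i-\nabla^i\varepsilon/\tau)\de_i$, with $\varepsilon$ and $Y$ independent of $\tau$. These shift $b$ by $(d-\nabla^2)\varepsilon$, so we can set $b=0$. Then eq.~\eqref{e2} makes $W$ independent of $\tau$, and we use $Y$ and eq.~\eqref{Pdef} to set $W=0$. The trace of eq.~\eqref{e3} now reads $(-\nabla^2+2\lambda)\tr h=0$, whence $\tr h=0$. What remains of eqs.~\eqref{e3} and~\eqref{e4} is
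\begin{equation}
\Psi''+(d-1)\Psi'+L\Psi=0 .
\end{equation}

An eigenmode of $L$ with eigenvalue $\mu\geq d-1$ behaves as $\tau^{-\kappa}$, where $\kappa^2-(d-1)\kappa+\mu=0$. Complex roots have real part $(d-1)/2$. Real roots occur only for $d\geq5$, and both then exceed $\mu/(d-1)\geq1$, so that even a double root gives $O(\tau^{-1})$. Each mode thus obeys eq.~\eqref{decay}. All but finitely many modes have $\mu\geq1+(d-1)^2/4$. On their span, $\tau^{(d-1)/2}\Psi$ obeys an undamped oscillator equation in $\log\tau$, whose conserved energies bound all Sobolev norms. This proves eq.~\eqref{decay}.


\section{Discussion and outlook}

We have extended the gravitational sequence of geometric duality to time-dependent solutions while keeping the energy of the target theory positive. The new images can be spatially complete or closed, which is impossible for nontrivial static images. On closed slices, the source theories account for whole connected components of the expanding solutions of the target, and these solutions are linearly stable.

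Our results have definite limits. The map covers self-similar solutions, not general time dependence, and we have not treated the sequence that ends in Yang-Mills theory. The equivalence is proved for closed slices only. We have not excluded that a holonomy realised by the duality is also realised, in another component, by a solution that is not locked. Finally, stability is proved at the linear level. Andersson and Moncrief~\cite{AM} derived nonlinear future stability of vacuum Milne models from spectral information of this kind, and the gap~\eqref{gap} suggests that their method should extend to the present solutions.


\appendix

\section{Proof of the Hodge identity}
\label{app:hodge}

The symbol $\simeq$ denotes equality up to a divergence. For a $V$-valued one-form, define
\begin{equation}
\mathcal A\equiv\mc_i\Psi_j\cdot\mc_i\Psi_j,\quad
\mathcal B\equiv\mc_i\Psi_j\cdot\mc_j\Psi_i,\quad
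\mathcal C\equiv\mc_i\Psi_i\cdot\mc_j\Psi_j,\quad
\mathcal P\equiv(\mc_i\cdot\mc_j)\,\Psi_i\cdot\Psi_j .
\end{equation}
Since $\mc_i$ exchanges $V_+$ and $V_-$, each of these splits for eq.~\eqref{oneform} into an $h$ part and a $\xi$ part, without cross terms.

\paragraph{Right-hand side} We expand the two squares in eq.~\eqref{hodge} in powers of $\mc$. Integration by parts and eq.~\eqref{MC} turn the terms with two derivatives into
\begin{equation}
|\nabla\Psi|^2+R_{ij}\Psi_i\cdot\Psi_j+\Psi_j\cdot F_{ij}\Psi_i=|\nabla\Psi|^2+R_{ij}\Psi_i\cdot\Psi_j-\mathcal B+\mathcal C .
\end{equation}
The terms without derivatives are $\mathcal A-\mathcal B+\mathcal C$. The mixed terms are
\begin{equation}
2\nabla_i\Psi_j\cdot\mc_i\Psi_j-2\nabla_i\Psi_j\cdot\mc_j\Psi_i-2\nabla_i\Psi_i\cdot\mc_j\Psi_j\simeq2\Psi_j\cdot(\nabla_i\mc_j)\Psi_i .
\end{equation}
Here the first term is a divergence because $\nabla_i\mc_i=0$, and the other two combine into $-2\nabla_i(\Psi_j\cdot\mc_j\Psi_i)$ plus the stated remainder. Total symmetry of $\nabla_i\mc^A_{jk}$ makes the remainder equal to $4h_{ij}\,\xi\cdot\nabla_i\mc_j$. Adding $d\,|\Psi|^2$ and using $R_{ij}+d\,g_{ij}=\mc_i\cdot\mc_j$, we find that the right-hand side is the integral of
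\begin{equation}
|\nabla\Psi|^2+\mathcal P+\mathcal A-2\mathcal B+2\mathcal C+4h_{ij}\,\xi\cdot\nabla_i\mc_j .
\label{common}
\end{equation}

\paragraph{Left-hand side} The two off-diagonal terms of eq.~\eqref{Ldef} give the last term of eq.~\eqref{common}. For the metric part, symmetry of $\mc^A_{ij}$ and $h_{ij}$ gives
\begin{equation}
\mathcal A_h=\mathcal P_h,\qquad\mathcal B_h=\mc^A_{ia}h_{aj}\mc^A_{jb}h_{bi},\qquad\mathcal C_h=\mc^A_{ij}h_{ij}\,\mc^A_{kl}h_{kl}.
\end{equation}
By eq.~\eqref{gauss}, $R_{ikjl}h_{ij}h_{kl}=\mathcal B_h-\mathcal C_h$. Therefore
\begin{equation}
h_{ij}(\Delta_L+2d)h_{ij}\simeq|\nabla h|^2-2\mathcal B_h+2\mathcal C_h+2\mathcal P_h,
\end{equation}
which is the $h$ part of eq.~\eqref{common}.

For the scalar part, $(\xi\cdot\mc_j)(\xi\cdot\mc_j)=\mathcal C_\xi$ and $\mathcal B_\xi=\mc^A_{ia}\xi^{Ab}\mc^B_{ib}\xi^{Ba}$. Moreover, $\xi\cdot[\mc_i,[\mc_i,\xi]]$ is half the sum of the squared entries of the matrices $[\mc_i,\xi]$. Their blocks on $V_+$ and $V_-$ contribute, respectively,
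\begin{equation}
\tfrac12\sum_{i,a,b}\bigl(\mc^A_{ia}\xi^{Ab}-\xi^{Aa}\mc^A_{ib}\bigr)^2=\mathcal A_\xi-\mathcal B_\xi,\qquad
\tfrac12\sum_{i,A,B}\bigl(\mc^A_{ia}\xi^{Ba}-\xi^{Aa}\mc^B_{ia}\bigr)^2=\mathcal P_\xi-\mathcal B_\xi .
\end{equation}
Together with $|\nabla\xi|^2+2\mathcal C_\xi$, this is the $\xi$ part of eq.~\eqref{common}. The identity follows.


\section{Proof of openness}
\label{app:open}

Let $(g_0,\D_0)\in\mathcal S$ be locked by $s_0$, and let $(g,\D)\in\mathcal S$ be close to it. We apply the implicit function theorem in H\"older spaces three times. Each time, $\D$ is a parameter. It may range over all nearby connections that preserve $\langle\,,\rangle$, flat or not, so the parameters lie in a Banach space. Each operator to be inverted is elliptic, self-adjoint and definite, and is therefore an isomorphism.

\paragraph{A source solution with the same connection} Let $N$ be the orthogonal complement of $s_0$ in $V_-$. For a section $\psi$ of $N$, define
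\begin{equation}
s=\frac{s_0+\psi}{\sqrt{1+\psi\cdot\psi}},\qquad\gamma_{ij}=\langle\D_is,\D_js\rangle,\qquad H=\gamma^{ij}\D_i\D_js-d\,s,
\end{equation}
where the second derivative includes the Levi-Civita connection of $\gamma$. At $\psi=0$ and $\D=\D_0$, we have $H=0$ and $\delta\gamma_{ij}=2\psi^IK^I_{ij}$. The $N$ component of $\D_i\D_i\psi$ is $\nabla^2\psi^I+K^I_{ij}K^J_{ij}\psi^J$, and the variation of $\gamma^{ij}$ contributes $-2K^I_{ij}K^J_{ij}\psi^J$. So the $N$ component of $H$ has the linearisation
\begin{equation}
\nabla^2\psi^I-d\,\psi^I-K^I_{ij}K^J_{ij}\psi^J,
\end{equation}
which is negative-definite. For every $\D$ near $\D_0$, there is thus a small $\psi\in C^{6,\alpha}$ for which this component vanishes.

For flat $\D$, the vector $H$ is orthogonal to $s$ and to all $\D_is$. It therefore lies in a subspace close to $N$, and vanishes entirely. By elliptic regularity, $s$ is a smooth solution of eq.~\eqref{DBIeom}. Its image is a locked solution with connection $\D$, metric $\gamma$ and splitting $e^\xi V_\pm$, where $\gamma-g_0$ and $\xi$ are small in $C^5$.

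\paragraph{Gauge fixing} We now have two solutions with the same $\D$, namely $(g,0)$ and $(\gamma,\xi)$. For any nearby pair of a metric $\tilde g$ and a splitting $e^{\tilde\xi}V_\pm$, let $W$ be the linear expression of section~\ref{sec:equiv}, formed with the background data and evaluated on $h=(\tilde g-g_0)/2$ and $\tilde\xi$.

A small vector field $Y$ acts on such pairs by pull-back under $\exp Y$. The splitting is carried back by $\D$-parallel transport along the geodesics $\exp(tY)$. For flat $\D$, this is an isomorphism of flat bundles, so it preserves both the EoMs and locking. The transformed $W\in C^{1,\alpha}$ is a $C^1$ function of $Y\in C^{3,\alpha}$ and of $(\tilde g,\tilde\xi,\D)\in C^5$. Its derivative with respect to $Y$ at the background is the operator $P$ of eq.~\eqref{Pdef}. Each of the two solutions can therefore be brought to the gauge $W=0$, while staying close to the background in $C^{2,\alpha}$.

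\paragraph{Uniqueness} Consider the map from $C^{2,\alpha}$ to $C^{0,\alpha}$ given by
\begin{equation}
\Phi_\D(\tilde g,\tilde\xi)=\bigl(\mathcal E_{ij}-\nabla_{(i}W_{j)},\;-\nabla_i\mc_i-W_j\mc_j\bigr).
\end{equation}
Here $\mathcal E_{ij}$ and $\nabla_i\mc_i$ are computed from $\tilde g$ and $e^{-\tilde\xi}\D e^{\tilde\xi}$, and the terms containing $W$ use the background data. By eq.~\eqref{lin}, the linearisation of $\Phi$ at the background is $L$, which is invertible by eq.~\eqref{gap}. Hence $\Phi_\D$ has exactly one zero near the background for each $\D$ near $\D_0$. Both gauge-fixed solutions are such zeros, so they coincide. It follows that $(g,\D)$ is locked.


\begin{thebibliography}{99}

\bibitem{BCJ} Z.~Bern, J.J.M.~Carrasco and H.~Johansson, \emph{Perturbative quantum gravity as a double copy of gauge theory}, Phys.\ Rev.\ Lett.\ {\bf 105} (2010) 061602.

\bibitem{MOW} R.~Monteiro, D.~O'Connell and C.D.~White, \emph{Black holes and the double copy}, JHEP {\bf 12} (2014) 056.

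\bibitem{PartI} T.~Brauner et al., \emph{Geometric duality between effective field theories I: scattering amplitudes}, arXiv:2505.15199.

\bibitem{PartII} T.~Brauner, D.~Roest, T.~Wang and Z.~Zhang, \emph{Geometric duality between effective field theories. Part II. Exact classical solutions}, arXiv:2611.03383.

\bibitem{ChengYau76} S.-Y.~Cheng and S.-T.~Yau, \emph{Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces}, Ann.\ Math.\ {\bf 104} (1976) 407.

\bibitem{Ishihara} T.~Ishihara, \emph{Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature}, Michigan Math.\ J.\ {\bf 35} (1988) 345.

\bibitem{Lott} J.~Lott, \emph{On the long-time behavior of type-III Ricci flow solutions}, Math.\ Ann.\ {\bf 339} (2007) 627 [math/0509639].

\bibitem{LT} R.A.~Lafuente and A.~Thompson, \emph{Expanding Ricci solitons and Higgs bundles}, arXiv:2506.11362.

\bibitem{RV} E.A.~Ruh and J.~Vilms, \emph{The tension field of the Gauss map}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 149} (1970) 569.

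\bibitem{Fox} D.J.F.~Fox, \emph{Curvature equations coupling symmetric tensors with a metric}, arXiv:2105.05514.

\bibitem{Rungi} N.~Rungi, \emph{Equiaffine immersions and pseudo-Riemannian space forms}, arXiv:2512.09569.

\bibitem{SST} A.~Seppi, G.~Smith and J.~Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, arXiv:2305.15103.

\bibitem{BK} J.~Beyrer and F.~Kassel, \emph{$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces}, arXiv:2305.15031.

\bibitem{ChengYauAffine} S.-Y.~Cheng and S.-T.~Yau, Commun.\ Pure Appl.\ Math.\ {\bf 30} (1977) 41 and {\bf 39} (1986) 839; for the full statement and its history, see J.~Loftin, \emph{Survey on affine spheres}, arXiv:0809.1186.

\bibitem{CTT} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math.\ J.\ {\bf 168} (2019) 2873.

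\bibitem{Novotny} J.~Novotn\'y, \emph{Geometry of special Galileons}, Phys.\ Rev.\ D {\bf 95} (2017) 065019 [arXiv:1612.01738].

\bibitem{JM} D.~Johnson and J.J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in \emph{Discrete groups in geometry and analysis}, Birkh\"auser (1987).

\bibitem{GZ} M.~Gell-Mann and B.~Zwiebach, \emph{Spacetime compactification induced by scalars}, Phys.\ Lett.\ B {\bf 141} (1984) 333.

\bibitem{Janus} D.~Bak, M.~Gutperle and S.~Hirano, \emph{A dilatonic deformation of AdS$_5$ and its field theory dual}, JHEP {\bf 05} (2003) 072.

\bibitem{Besse} A.L.~Besse, \emph{Einstein manifolds}, Springer (1987).

\bibitem{MM} Y.~Matsushima and S.~Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann.\ Math.\ {\bf 78} (1963) 365.

\bibitem{DWW} X.~Dai, X.~Wang and G.~Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent.\ Math.\ {\bf 161} (2005) 151.

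\bibitem{AM} L.~Andersson and V.~Moncrief, \emph{Einstein spaces as attractors for the Einstein flow}, J.\ Diff.\ Geom.\ {\bf 89} (2011) 1.

\end{thebibliography}

\end{document}
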